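\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\uca}{\overline{\mathcal{C}}}

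\begin{document}

\title{Pairs of Hives, Diamond Quivers, and Kronecker Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fei proved that the semi-invariant ring of the flagged two-arrow Kronecker quiver is the upper cluster algebra of the diamond quiver, with a basis of generic cluster characters indexed by the lattice points of an explicit cone. We give a short direct proof. Apart from textbook material, it uses only the hive form of the Littlewood--Richardson rule and the upper bound theorem of Berenstein, Fomin and Zelevinsky. No quiver with potential is mutated, and no auxiliary cluster algebra is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\lambda,\mu,\nu$ be partitions of $n$, and let $\mathbf S^\lambda,\mathbf S^\mu,\mathbf S^\nu$ be the corresponding irreducible representations of the symmetric group. The \emph{Kronecker coefficient} $g_{\mu,\nu}^\lambda$ is the multiplicity of $\mathbf S^\lambda$ in $\mathbf S^\mu\otimes\mathbf S^\nu$. Its analogue for the general linear group, the Littlewood--Richardson coefficient, counts the lattice points of a hive polytope \cite{KT}. When $\lambda$ has at most two parts, Fei \cite{Fk1} expressed $g_{\mu,\nu}^\lambda$ as a difference of two lattice point counts.

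His formula comes from the \emph{flagged Kronecker quiver} $K_{l,l}^2$,
\[
-1\longrightarrow-2\longrightarrow\cdots\longrightarrow-l\;\rightrightarrows\; l\longrightarrow\cdots\longrightarrow2\longrightarrow1,
\]
with dimension vector $\beta_l(i)=|i|$. The \emph{semi-invariant ring} $\SI_{\beta_l}(K_{l,l}^2)$ consists of the polynomial functions on its representation space that are invariant under $\SL_{\beta_l}=\prod_i\SL_{|i|}$. Fei constructed an ice quiver with potential $(\Diamond_l,W_l)$, a family $\mathcal S_l$ of semi-invariants indexed by its vertices, and a rational polyhedral cone $\G_{\Diamond_l}$. We recall all of them below. Our aim is a simpler proof of his main result \cite[Theorem 0.2]{Fk1}.

\begin{theorem}[Fei; see Theorem \ref{T:main}]\label{T:intro}
The ring $\SI_{\beta_l}(K_{l,l}^2)$ equals the graded upper cluster algebra $\uca(\Diamond_l,\mathcal S_l)$, with frozen variables not inverted. The domain of the generic cluster character is the set of lattice points of $\G_{\Diamond_l}$, and the characters of these points form a basis of the ring.
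\end{theorem}

The grading cuts the cone into polytopes. Write $N(\mu,\nu,\lambda)$ for the number of lattice points in the polytope of weight $(\mu,\nu,\lambda)$.

\begin{theorem}[Fei; see Corollary \ref{C:KC}]
If $\mu,\nu$ have at most $l$ parts and $\lambda$ has at most two, then
\[
g_{\mu,\nu}^\lambda=N(\mu,\nu,\lambda)-N\bigl(\mu,\nu,(\lambda_1+1,\lambda_2-1)\bigr).
\]
\end{theorem}

We know of two earlier proofs of Theorem \ref{T:intro}. The one in \cite{Fk1} starts from the cluster structure for triple flags of length $3l$ \cite{Fs1}, and carries it through vertex removals, orthogonal projections \cite{Fs2} and reflection functors. It also needs the rigidity of $W_l$, the mutation theory of generic characters \cite{DWZ,P}, and Horn's inequalities. The more conceptual proof in \cite{Fk2} allows any number of central arrows, a generalization we do not attempt. It passes through configurations of flags and the extension theory of Fei and Weyman \cite{FW}. That theory rests on mutations of quivers with potentials, and its application to hive quivers uses \cite{Fs1,Fs2}.

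The proof given here stays in the initial seed. The diamond quiver is drawn on two triangles glued along two sides, and the paths that define $\G_{\Diamond_l}$ are straight lines on this surface. Put a hive on each triangle. The rhombus differences telescope along straight lines, so the pair of hives gives a lattice point that satisfies the inequalities attached to all frozen vertices but one. On the other hand, such pairs count the dimensions of the ring in which that one frozen variable is inverted. This determines the localized ring. A degree estimate for polynomials in one variable then gives the remaining inequalities.

Several ingredients are borrowed, although we prove them in the form we need. The uniserial modules in Proposition \ref{P:support}, and their role, are from \cite[Section 6]{Fk1}. Proposition \ref{P:Laurent} uses the triangle of linear maps and the Grassmannian fibration of Derksen, Weyman and Zelevinsky \cite{DWZ}, with a rank inequality in place of mutation. Proposition \ref{P:contain} is the codimension one argument of \cite{BFZ,FP}. The matrix model and its Gauss chart appear in \cite{Fk2,FF}. For a single triangle, the linear passage between hives and $\g$-vectors is in \cite{Fs1}; see also \cite{GS,Ma}. What we add is the count by two hives after one localization, the way back from that localization, and the direct arguments that replace the general theory.

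In Section \ref{S:SI} we pass to pairs of matrices. In Section \ref{S:Diamond} we describe the quiver and the cone. In Section \ref{S:UCA} we show that the upper cluster algebra consists of semi-invariants. In Section \ref{S:CC} we construct its elements from the cone, and state the main theorem and its consequence. Section \ref{S:proof} completes the proof.

\subsection*{Notations and Conventions}
The field $\kk$ is algebraically closed of characteristic zero. We assume $l\ge2$, the case $l=1$ being trivial. Paths are read from left to right and act on right modules. Sums and products indexed by $w\to u$ have one term for each arrow. We write $\chi$ for the Euler characteristic with compact support ($\ell$-adic for general $\kk$). Finally, $\omega_i=(1^i,0^{l-i})\in\Z^l$.

\section{Semi-invariants of the Flagged Kronecker Quiver}\label{S:SI}

\subsection{Pairs of Matrices}
Let $A,B$ be generic $l\times l$ matrices. The lower and upper unitriangular groups $U^-$ and $U$ act on the pair by left and right multiplication respectively. Put
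\[
R=\kk[A,B]^{U^-\times U},\qquad R'=R[(\det B)^{-1}].
\]
A function has \emph{weight} $(\mu,\nu,\lambda)\in\Z^l\times\Z^l\times\Z^2$ if it is homogeneous of degree $\mu_i$ in the $i$-th rows of the two matrices, of degree $\nu_i$ in their $i$-th columns, and of bidegree $\lambda$ in $(A,B)$. We call $\mu$ the \emph{row weight} and $\nu$ the \emph{column weight}.

\begin{lemma}\label{L:transfer}
Specializing the maps on the negative arm to $(I_i\ 0)$, and those on the positive arm to their transposes, gives an isomorphism $\SI_{\beta_l}(K_{l,l}^2)\cong R$.
\end{lemma}

\begin{proof}
An $i\times(i+1)$ matrix drops rank in codimension two. So the ring of regular functions does not change if we require all maps on the arms to have full rank. Such arms form a single $\SL_{\beta_l}$-orbit. The stabilizer of the given point of this orbit is $U^-\times U$, acting on the two central maps as above.
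\end{proof}

The weight $(\sigma,\lambda)$ of \cite{Fk1} corresponds to $(\mu,\nu,\lambda)$, where $\sigma(-i)=\mu_{i+1}-\mu_i$, $\sigma(i)=\nu_i-\nu_{i+1}$ and $\mu_{l+1}=\nu_{l+1}=0$.

The homogeneous elements of $R$ and $R'$ are highest weight vectors for $\GL_l\times\GL_l$ acting on rows and columns. Call $(\mu,\nu,\lambda)$ \emph{admissible} if $\lambda_1,\lambda_2\ge0$ and $\mu,\nu$ are partitions of $\lambda_1+\lambda_2$. Every weight of $R$ is admissible. Let $V_\xi$ be the irreducible $\GL_l$-module of highest weight $\xi$, and let $c_{\eta,\mu}^\zeta$ be the multiplicity of $V_\zeta$ in $V_\eta\otimes V_\mu$.

\begin{lemma}\label{L:dim}
For an admissible weight,
\[
\dim R'_{\mu,\nu,\lambda}=\sum_{|\eta|=\lambda_1}\sum_\zeta c_{\eta,\mu}^\zeta c_{\eta,\nu}^\zeta ,
\]
where $\eta$ and $\zeta$ run over partitions with at most $l$ parts.
\end{lemma}

\begin{proof}
By Cauchy's formula, the polynomials of degree $\lambda_1$ in $A$ form the module $\bigoplus_{|\eta|=\lambda_1}V_\eta\boxtimes V_\eta$. Likewise $\kk[B,(\det B)^{-1}]=\bigoplus_\xi V_\xi\boxtimes V_\xi$, where $\xi$ runs over all dominant weights. The contribution of $\eta$ is therefore
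\begin{align*}
\sum_\xi c_{\eta,\xi}^\mu c_{\eta,\xi}^\nu
&=\dim\Hom_{\GL_l}(V_\eta^*\otimes V_\mu,\,V_\eta^*\otimes V_\nu)\\
&=\dim\Hom_{\GL_l}(V_\eta\otimes V_\mu,\,V_\eta\otimes V_\nu)
=\sum_\zeta c_{\eta,\mu}^\zeta c_{\eta,\nu}^\zeta.\qedhere
\end{align*}
\end{proof}

\subsection{The Initial Minors}
For $j,k\ge0$ with $j+k\le l$, let $x_{j,k}^+$ be the minor formed by the first $j$ columns of $A$, followed by the first $k$ columns of $B$, in the first $j+k$ rows. Put $x_{j,k}^-(A,B)=x_{j,k}^+(A^T,B^T)$. The sign is irrelevant if $jk=0$. In particular $x_{0,0}=1$ and $x_{0,l}=\det B$.

The $l^2+l$ minors with $j+k>0$ lie in $R$. Under Lemma \ref{L:transfer} they form Fei's family $\mathcal S_l$, with $x^+_{j,k}=s_{j+k;j,k}$ and $x^-_{j,k}=s_{j,k;j+k}$. Each is an irreducible polynomial, being the determinant of a matrix of distinct indeterminates. The weight of $x_{j,k}^+$ is $(\omega_{j+k},\,\omega_j+\omega_k,\,(j,k))$, and for $x_{j,k}^-$ the row and column weights are exchanged.

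Let $\LL$ be the algebra generated by these minors and the inverses of those with $j+k<l$.

\begin{lemma}\label{L:chart}
The family $\mathcal S_l$ is algebraically independent, and $R\subseteq\LL$.
\end{lemma}

\begin{proof}
Restrict to the space of pairs with $A$ diagonal. By Gauss decomposition, restriction is injective on $R$. This space has dimension $l^2+l$, so it suffices to express its coordinates as polynomials in the generators of $\LL$.

First, $A_{jj}=x_{j,0}/x_{j-1,0}$. Next, $x_{j,k}^+$ is $x_{j,0}$ times the minor of $B$ in rows $j+1,\dots,j+k$ and columns $1,\dots,k$. So for $k\ge1$,
\[
x_{j,k}^+=x_{j,k-1}^+B_{j+k,k}+x_{j,0}\,F,
\]
where $F$ is a polynomial in the entries $B_{pq}$ with $p+q<j+2k$. The minor $x_{j,k-1}^+$ is invertible in $\LL$. This formula and its transpose give all $B_{pq}$, by induction on $p+q$.
\end{proof}

\section{The Diamond Quiver}\label{S:Diamond}

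\subsection{The Quiver and Its Potential}
View $\triangle=\{(j,k)\in\Z_{\ge0}^2: j+k\le l\}$ as the vertex set of an equilateral triangle divided into $l^2$ triangular \emph{tiles}. Orient the edges as follows:
\[
a:(j,k)\to(j-1,k),\quad b:(j,k)\to(j,k+1),\quad c:(j,k)\to(j+1,k-1).
\]
Take two copies, the \emph{sheets} $+$ and $-$, and glue them along the \emph{axes} $j=0$ and $k=0$. The result is a tiled disc. We indicate sheets by signs, as in $(j,k)^\pm$ and $a_\pm$. The \emph{level} of $(j,k)^\pm$ is $j+k$.

The \emph{diamond quiver} $\Diamond_l$ is what remains after deleting the origin, the two edges at the origin, and the boundary edges (the edges $c$ of level $l$). Its vertex set is denoted by $\Diamond_l^0$. The vertices of level $l$ are \emph{frozen}, and the others are \emph{mutable}. Note that there are two arrows $c_\pm:(0,1)\to(1,0)$. In \cite{Fk1}, the vertices $(j,k)^+$ and $(j,k)^-$ are written $(j+k;j,k)$ and $(j,k;j+k)$.

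Attach the minor $x_v=x_{j,k}^\pm$ to the vertex $v=(j,k)^\pm$. For mutable $u$, put
\[
E_u=\prod_{w\to u}x_w+\prod_{u\to w}x_w,\qquad
y_u=\prod_{w\to u}x_w\Big/\prod_{u\to w}x_w=\x^{\hat y_u}.
\]
Up to sign, the vectors $\hat y_u\in\Z^{\Diamond_l^0}$ are the rows of the exchange matrix.

\begin{lemma}\label{L:rank}
The vectors $\hat y_u$ are linearly independent.
\end{lemma}

\begin{proof}
In a nonempty set of mutable vertices, choose $u=(j,k)^\pm$ of maximal level and, subject to this, with $k$ maximal. Then $u$ is the only member of the set that is adjacent to $(j,k+1)^\pm$.
\end{proof}

A \emph{triangle} is a tile whose three sides are arrows of $\Diamond_l$. It is an oriented cycle of type $abc$ or $acb$. The potential $W=W_l$ is the sum of the triangles of the first type minus the sum of those of the second. The \emph{Jacobian algebra} $J$ is the path algebra modulo the cyclic derivatives $\partial_\delta W$, one for each arrow $\delta$.

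Each arrow lies in at most two triangles, and two triangles share at most one arrow. So for a triangle $\alpha\beta\delta$, the relation $\partial_\delta W=0$ reads
\begin{equation}\label{eq:rel}
\alpha\beta=\pm\alpha'\beta'\ \text{ with }\beta'\ne\beta,\qquad\text{or}\qquad\alpha\beta=0,
\end{equation}
according as there is a second triangle $\alpha'\beta'\delta$ or not.

\begin{lemma}\label{L:finite}
All sufficiently long paths vanish in $J$. Thus $J$ is finite-dimensional and equals its completion.
\end{lemma}

\begin{proof}
Take a path that is nonzero in $J$. Rewrite it by \eqref{eq:rel}, which preserves length, until the sum of the levels of its vertices is minimal. We claim that it has no subpath $bc^ma$. If $m=0$, then $ba$ vanishes or can be replaced by $ab$. If $m>0$ and $b$ starts off the axis $k=0$, then $bc$ can be replaced by $cb$. If $m>0$ and $b$ starts at $(j,0)$, then $bc$ ends at $(j+1,0)$, so $m=1$ and $ca$ can be replaced by $ac$. Each replacement lowers the sum, which proves the claim.

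Hence every $a$ precedes every $b$. By considering levels, each of these letters occurs fewer than $l$ times. A run of letters $c$ also has length less than $l$, so the length of the path is bounded.
\end{proof}

\subsection{Straight Paths and the Cone}
Six edges of the disc meet at a mutable vertex, alternately entering and leaving it. A path is \emph{straight} there if it enters and leaves along opposite edges. Off the axes, this means $aa$, $bb$ or $cc$. On the axes, the cyclic order of the edges is
\[
a,\,b_+,\,c_+,\,a,\,c_-,\,b_-\ \text{ at }(j,0),\qquad
b,\,c_+,\,a_+,\,b,\,a_-,\,c_-\ \text{ at }(0,k).
\]
So $c_\mp b_\pm$ is straight at $(j,0)$, and $a_\pm c_\mp$ and $bb$ are straight at $(0,k)$.

Attach to each frozen vertex $v$ a straight path $p_v$ ending at $v$. For $v=(j,k)^\pm$ with $j,k\ge1$, it is Fei's \emph{tri-broken path}
\[
(k,j)^\pm\xrightarrow{\ a_\pm^k\ }(0,j)\xrightarrow{\ c_\mp^j\ }(j,0)\xrightarrow{\ b_\pm^k\ }(j,k)^\pm .
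\]
For $v=(0,l)$, it is the path $b^{l-1}$ starting at $(0,1)$. For $v=(l,0)$, it is trivial. Every arrow that does not run along an axis lies on exactly one tri-broken path, and occurs there once. When $v$ is fixed, we write
\[
p_v:\quad v_0\xrightarrow{\alpha_1}v_1\xrightarrow{\alpha_2}\cdots\xrightarrow{\alpha_r}v_r=v .
\]

\begin{lemma}\label{L:straight}
Let $v=(j,k)^\pm$ be frozen. Let $\alpha$ be an arrow ending at $v_s$, with $\alpha\neq\alpha_s$ if $s>0$. Then $s<r$, and either $\alpha$ and $\alpha_{s+1}$ lie in a triangle, or $\alpha$ starts at a frozen vertex with coordinates $(j+1,k-1)$.
\end{lemma}

\begin{proof}
The only arrow entering $v$, if any, is $\alpha_r$. So $s<r$. If $s>0$, straightness shows that $\alpha$ and $\alpha_{s+1}$ are sides of a tile. This also holds for $s=0$, where $\alpha\alpha_1$ is $b_\pm a_\pm$ for a tri-broken path and $a_\pm b$ for $v=(0,l)$. The tile is a triangle unless its third side is a boundary edge. Such an edge must run from $v$ to a vertex with coordinates $(j+1,k-1)$.
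\end{proof}

\begin{definition}[\cite{Fk1}]
The cone $\G_{\Diamond_l}\subset\mathbb R^{\Diamond_l^0}$ is defined by the inequalities
\begin{equation}\label{eq:cone}
\tau_{v,m}(\g):=\g(v_m)+\g(v_{m+1})+\dots+\g(v_r)\ge0
\end{equation}
for all frozen $v$ and $0\le m\le r$, omitting $m=0$ when $p_v$ is tri-broken.
\end{definition}

The omitted inequalities also hold on the cone, because $\g(v_0)\ge0$ for frozen $v_0$. We record the next fact, also from \cite{Fk1}, only to complete the description of the cone.

\begin{lemma}
None of the defining inequalities is redundant.
\end{lemma}

\begin{proof}
A redundant form would be a nonnegative combination of the others. Each form $\tau_{v,m}$ involves just one frozen coordinate, namely $\g(v)$, so all forms in this combination belong to the same $v$. The vertices that they involve are distinct, except possibly for one coincidence $v_s=v_{s'}=(j,j)^\pm$. Hence the only possible linear relation among them is $\tau_{v,s}+\tau_{v,s'+1}=\tau_{v,s+1}+\tau_{v,s'}$. It has two distinct forms on each side, so it is not of the required kind.
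\end{proof}

\section{The Upper Cluster Algebra}\label{S:UCA}

\subsection{A Membership Test}
By Lemma \ref{L:chart}, $(\Diamond_l,\mathcal S_l)$ is a seed. Mutation at $u$ replaces $x_u$ by $x_u'=E_u/x_u$. As in \cite{Fk1}, the \emph{upper cluster algebra} $\uca=\uca(\Diamond_l,\mathcal S_l)$ consists of the rational functions that, in every seed mutation-equivalent to this one, are Laurent polynomials with no negative power of a frozen variable.

\begin{theorem}[{\cite[Corollary 1.7 and Proposition 1.8]{BFZ}}]\label{T:BFZ}
Suppose that the extended exchange matrix of a seed has full rank. A function that is a Laurent polynomial in the extended cluster of this seed, and in that of each adjacent seed, is a Laurent polynomial in every extended cluster.
\end{theorem}

Consider the following condition on a Laurent polynomial $z$ in the $x_v$. Divisibility is meant in the full Laurent polynomial ring.
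\begin{itemize}
\item[(D)] For each mutable $u$ and each $n>0$, the coefficient of $x_u^{-n}$ in $z$ is divisible by $(1+y_u)^n$, or equivalently by $E_u^n$.
\end{itemize}

\begin{lemma}\label{L:test}
The algebra $\uca$ consists of the elements of $\LL$ that satisfy {\rm(D)}.
\end{lemma}

\begin{proof}
Write $z=\sum_nz_nx_u^n=\sum_nz_nE_u^n(x_u')^{-n}$, with $z_n$ free of $x_u$. This shows that (D) holds exactly when $z$ is Laurent in all adjacent seeds. By Lemma \ref{L:rank} and Theorem \ref{T:BFZ}, it is then Laurent in all seeds.

The order of $z$ along a frozen variable $x_v$ is the same in all seeds (cf.\ \cite[Lemma 1.1]{FW}). Indeed, $x_v$ divides at most one monomial of any exchange binomial, so each mutation remains a birational substitution after setting $x_v=0$.
\end{proof}

\subsection{The Exchange Binomials}

\begin{lemma}\label{L:exchange}
For mutable $u$, the minor $x_u$ divides $E_u$ in $\kk[A,B]$, and $y_u$ has weight zero.
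\end{lemma}

\begin{proof}
Since $x_u$ is irreducible, it suffices for divisibility that $E_u$ vanish at a general point of the hypersurface $x_u=0$.

Let $u=(j,k)^+$ with $j,k\ge1$, and put $i=j+k$. Omitting the sign $+$, we have
\[
E_u=x_{j+1,k}\,x_{j,k-1}\,x_{j-1,k+1}+x_{j-1,k}\,x_{j,k+1}\,x_{j+1,k-1}.
\]
Let $A_p,B_p$ denote the columns, cut to their first $i+1$ entries. The minors do not change if we add to a column a combination of earlier columns of the same matrix. So at a general zero of $x_u$ we may assume that $B_k=\theta A_j+(0,\dots,0,\kappa)^T$ for scalars $\theta,\kappa$. Let $D$ be the minor on the columns $A_1,\dots,A_j,B_1,\dots,B_{k-1},B_{k+1}$ in the first $i$ rows. Then
\begin{align*}
x_{j-1,k}&=(-1)^{k-1}\theta\,x_{j,k-1}, & x_{j+1,k}&=\kappa\,x_{j+1,k-1},\\
x_{j-1,k+1}&=(-1)^{k-1}\theta D, & x_{j,k+1}&=-\kappa D,
\end{align*}
and so $E_u=0$. Transposition gives the case $u=(j,k)^-$.

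For $u=(j,0)$ we have
\[
E_u=x_{j+1,0}\,x_{j-1,1}^+\,x_{j-1,1}^-+x_{j-1,0}\,x_{j,1}^+\,x_{j,1}^- .
\]
At a general zero of $x_u$, the group $U^-\times U$ brings the leading block of $A$ of size $j+1$ to the form $A'\oplus\left(\begin{smallmatrix}0&p\\q&*\end{smallmatrix}\right)$. Then
\[
x_{j+1,0}=-pq\,x_{j-1,0},\qquad x_{j,1}^+=-q\,x_{j-1,1}^+,\qquad x_{j,1}^-=-p\,x_{j-1,1}^-,
\]
and again $E_u=0$. Exchanging $A$ and $B$ gives the case $u=(0,j)$, since the signs from the two sheets cancel.

Finally, if the two monomials of $E_u$ had different weights, the homogeneous prime $x_u$ would divide each of them. But they are products of other minors.
\end{proof}

\begin{proposition}\label{P:contain}
We have $\uca\subseteq R$.
\end{proposition}

\begin{proof}
An element $z\in\uca$ is an invariant rational function of $(A,B)$. Its only possible poles are the hypersurfaces $x_u=0$ with $u$ mutable. By (D), $z$ is a polynomial in $x_u$ and $x_u'$ whose coefficients are Laurent polynomials in the other minors. By Lemma \ref{L:exchange}, it has no pole along $x_u=0$. Hence $z$ is a polynomial.
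\end{proof}

\section{Cluster Characters and the Cluster Structure}\label{S:CC}

\subsection{Characters of Presentations}
Let $P_u$ and $S_u$ be the indecomposable projective and the simple $J$-module at $u$. The space $\Hom_J(P_w,P_u)$ is spanned by the paths from $u$ to $w$. For $\g\in\Z^{\Diamond_l^0}$, put
\[
P^1=\bigoplus_{\g(u)>0}P_u^{\oplus\g(u)},\qquad P^0=\bigoplus_{\g(u)<0}P_u^{\oplus-\g(u)},\qquad \PHom(\g)=\Hom_J(P^1,P^0).
\]
Suppose that $f\in\PHom(\g)$ and that $M=\Coker f$ vanishes at all frozen vertices. Define
\[
C(f)=\x^\g\sum_\e\chi\bigl(\Gr^\e(M)\bigr)\,\y^\e,
\]
where $\Gr^\e(M)$ is the variety of quotient modules with dimension vector $\e$.

The vector $\g$ is called \emph{$\mu$-supported} if the cokernel of a general $f$ vanishes at all frozen vertices. (This $\mu$ stands for ``mutable''.) Its \emph{generic character} $C_W(\g)$ is then the value of $C(f)$ for general $f$ \cite{P,Fs1}.

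\begin{proposition}\label{P:Laurent}
Whenever $C(f)$ is defined, it lies in $\uca$.
\end{proposition}

\begin{proof}
Fix a vertex $u$, mutable or frozen. Put $M_{\rm in}=\bigoplus_{w\to u}M_w$ and $M_{\rm out}=\bigoplus_{u\to w}M_w$, and consider
\[
M_{\rm in}\xrightarrow{\ \phi\ }M_u\xrightarrow{\ \psi\ }M_{\rm out}\xrightarrow{\ \gamma\ }M_{\rm in}.
\]
Here $\phi$ and $\psi$ are given by the arrows at $u$, and $\gamma$ by the third sides of the triangles at $u$, with their signs in $W$. The relations starting at $u$ say that $\gamma\circ\psi=0$. Those ending at $u$ say that $\phi\circ\gamma=0$.

An extension of $M$ by $S_u$ is specified by a linear form on $M_{\rm in}$ that vanishes on the image of $\gamma$. So we have an exact sequence
\[
0\to\Hom_J(M,S_u)\to M_u^*\to(\Coker\gamma)^*\to\Ext_J^1(M,S_u)\to0 .
\]
The map $\Hom_J(f,S_u)$ has kernel $\Hom_J(M,S_u)$, and $\Ext^1_J(M,S_u)$ embeds in its cokernel. Therefore
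\begin{equation}\label{eq:g}
\begin{split}
\g(u)&\ge\dim\Ext^1_J(M,S_u)-\dim\Hom_J(M,S_u)\\
&=\dim M_{\rm in}-\rank\gamma-\dim M_u .
\end{split}
\end{equation}

Let $L\subseteq M$ be a submodule, and let $\e$ be the dimension vector of $M/L$. Put $X=\phi(L_{\rm in})$ and $Y=\psi^{-1}(L_{\rm out})$. Then $X\subseteq L_u\subseteq Y$; let $d=\dim Y/X$. The map $\gamma$ sends $L_{\rm out}+\psi(M_u)$ into $L_{\rm in}\cap\ker\phi$. Hence
\begin{align*}
\rank\gamma&\le\dim(L_{\rm in}\cap\ker\phi)+\codim\bigl(L_{\rm out}+\psi(M_u)\bigr)\\
&=(\dim L_{\rm in}-\dim X)+(\codim L_{\rm out}-\dim M_u+\dim Y).
\end{align*}
Together with \eqref{eq:g}, this bounds the exponent of $x_u$ in $\x^\g\y^\e$:
\begin{equation}\label{eq:exponent}
\g(u)+\codim L_{\rm out}-\codim L_{\rm in}\ge-d .
\end{equation}
If $u$ is frozen, then $M_u=0$ and $d=0$. Thus $C(f)\in\LL$.

Let $u$ be mutable. If we fix $(L_w)_{w\ne u}$, then $L_u$ may be any subspace between $X$ and $Y$. Stratify the families $(L_w)_{w\ne u}$ that occur by the dimensions of $X$, $Y$ and the $L_w$. Over each stratum, the choices of $L_u$ form the Grassmann bundles of $Y/X$. Their fibres have Euler characteristics $\binom dm$ for $0\le m\le d$. So the stratum contributes to $C(f)$ an integer multiple of a monomial times $(1+y_u)^d$. By \eqref{eq:exponent}, the exponent of $x_u$ in this monomial is at least $-d$. This proves (D), and Lemma \ref{L:test} applies.
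\end{proof}

\begin{proposition}\label{P:support}
Every lattice point $\g$ of $\G_{\Diamond_l}$ is $\mu$-supported.
\end{proposition}

\begin{proof}
For frozen $v$, let $T_v$ have basis $t_0,\dots,t_r$, with $t_s$ at the vertex $v_s$. Put $t_{s-1}\alpha_s=t_s$, and let all other products of a basis vector and an arrow be zero. Since $p_v$ is straight, no two consecutive arrows of it lie in a triangle. So $T_v$ is a $J$-module.

We first show that $\Hom_J(\Coker f,T_v)=0$ for general $f\in\PHom(\g)$. This says that $\Hom_J(f,T_v)$ is injective, which is an open condition, so one example suffices. The source of this map has a basis indexed by the pairs $(s,n)$ with $1\le n\le-\g(v_s)$. The element $(s,n)$ sends the generator of the $n$-th copy of $P_{v_s}$ to $t_s$, and the other generators to zero. The target has a similar basis of pairs $(s',n')$ with $1\le n'\le\g(v_{s'})$.

Go through the pairs $(s,n)$ in order of decreasing $s$. By \eqref{eq:cone}, we can assign to each an unused pair $(s',n')$ with $s'>s$. Starting from $f=0$, for each assignment add the path $\alpha_{s+1}\cdots\alpha_{s'}$ to the component of $f$ from the $n'$-th copy of $P_{v_{s'}}$ to the $n$-th copy of $P_{v_s}$. The arrows of $p_v$ are distinct, so this path sends $t_s$ to $t_{s'}$ and kills the other basis vectors. Hence $\Hom_J(f,T_v)$ sends $(s,n)$ to $(s',n')$, and is injective.

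It remains to show that a module $M$ that is nonzero at a frozen vertex has a nonzero map to some $T_v$. Among the frozen $v=(j,k)^\pm$ with $M_v\ne0$, choose one with $k$ minimal. Take a nonzero linear form $\xi$ on $M_v$, and put $\xi_s(m)=\xi(m\alpha_{s+1}\cdots\alpha_r)$ for $m\in M_{v_s}$.

We claim that $\xi_s(m\alpha)=0$ for every arrow $\alpha$ as in Lemma \ref{L:straight}. Use descending induction on $s$; for $s=r$ there is no such arrow. If $\alpha$ starts at a frozen vertex with coordinates $(j+1,k-1)$, then $m=0$. Otherwise \eqref{eq:rel} shows that $\xi_s(m\alpha)=\xi_{s+1}(m\alpha\alpha_{s+1})$ is either zero or $\pm\xi_{s+1}(m\alpha'\beta')$ with $\beta'\ne\alpha_{s+1}$. The latter vanishes by induction.

By the claim, the maps $M_w\ni m\mapsto\sum_{s:\,v_s=w}\xi_s(m)\,t_s$ form a homomorphism $M\to T_v$. It is nonzero because $\xi_r=\xi$.
\end{proof}

\subsection{The Main Theorem and Kronecker Coefficients}
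The \emph{weight} of a lattice point $\g$ is the weight of $\x^\g$. By Lemma \ref{L:exchange}, $C_W(\g)$ is homogeneous of this weight.

\begin{theorem}\label{T:main}
We have $\SI_{\beta_l}(K_{l,l}^2)\cong R=\uca(\Diamond_l,\mathcal S_l)$ as graded algebras. The $\mu$-supported vectors are exactly the lattice points of $\G_{\Diamond_l}$, and $C_W$ is a bijection from this set to a basis of $R$.
\end{theorem}

The proof is completed in Section \ref{S:proof}. We first deduce \cite[Theorem 0.3]{Fk1}.

\begin{corollary}\label{C:KC}
Let $\mu,\nu$ be partitions of $n$ with at most $l$ parts. The $2$-truncated Kronecker product of the Schur functions $s_\mu$ and $s_\nu$ is
\[
\sum_{\lambda_1\ge\lambda_2\ge0}g_{\mu,\nu}^\lambda\,s_\lambda(z_1,z_2)=\sum_{\lambda\in\Z^2}N(\mu,\nu,\lambda)\,z_1^{\lambda_1}z_2^{\lambda_2}.
\]
In particular, $g_{\mu,\nu}^\lambda=N(\mu,\nu,\lambda)-N(\mu,\nu,(\lambda_1+1,\lambda_2-1))$.
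\end{corollary}

\begin{proof}
Cauchy's formula and Schur--Weyl duality give
\[
\kk[A,B]=\operatorname{Sym}(\kk^l\otimes\kk^l\otimes\kk^2)=\bigoplus_{\mu,\nu,\lambda} g_{\mu,\nu}^\lambda\;V_\mu\boxtimes V_\nu\boxtimes\mathbf S_\lambda(\kk^2),
\]
where $\mathbf S_\lambda$ is the Schur functor. So the left side is the character of the $\GL_2$-module $\bigoplus_\lambda R_{\mu,\nu,\lambda}$. By Theorem \ref{T:main}, so is the right side. For the last formula, multiply by $z_1-z_2$ and compare the coefficients of $z_1^{\lambda_1+1}z_2^{\lambda_2}$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Let $\G'\supseteq\G_{\Diamond_l}$ be the cone obtained by dropping the inequalities \eqref{eq:cone} for $v=(0,l)$. The coordinate $\g(0,l)$ occurs in each dropped inequality and in no other. Step 1 shows that $\G'$ has enough lattice points to account for $R'$. Step 2 recovers the dropped inequalities, and Step 3 combines the two.

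\subsection*{Step 1}
Each interior edge $\alpha$ of $\triangle$ is the short diagonal of a rhombus made of two tiles. For $h:\triangle\to\Z$, let $\rho(\alpha)$ be the sum of $h$ at the two ends of $\alpha$, minus its sum at the two other corners of the rhombus. The function $h$ is a \emph{hive} if $\rho(\alpha)\ge0$ for all $\alpha$.

\begin{theorem}[\cite{KT}; see also \cite{Bu}]\label{T:hive}
For partitions $\eta,\nu,\zeta$ with at most $l$ parts, $c_{\eta,\nu}^\zeta$ is the number of hives such that, for $0\le i\le l$,
\[
h(i,0)=\sum_{p\le i}\eta_p,\qquad h(l-i,i)=|\eta|+\sum_{p\le i}\nu_p,\qquad h(0,i)=\sum_{p\le i}\zeta_p .
\]
\end{theorem}

\begin{proposition}\label{P:count}
For each admissible weight $(\mu,\nu,\lambda)$, the cone $\G'$ has at least $\dim R'_{\mu,\nu,\lambda}$ lattice points of that weight.
\end{proposition}

\begin{proof}
Put a hive with border $(\eta,\nu,\zeta)$ on the sheet $+$, and one with border $(\eta,\mu,\zeta)$ on the sheet $-$, for any $\eta,\zeta$ with $|\eta|=\lambda_1$. They agree on the axes, so they define a function $h$ on the vertices of the disc, vanishing at the origin. By Lemma \ref{L:dim} and Theorem \ref{T:hive}, there are $\dim R'_{\mu,\nu,\lambda}$ such functions. Define
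\begin{align*}
\g(u)&=\sum_{w\to u}h(w)-\sum_{u\to w}h(w) &&\text{for mutable }u,\\
\g(v)&=\rho(\text{the arrow entering }v) &&\text{for frozen $v$ off the axes},
\end{align*}
and $\g(l,0)=\eta_l$. We will choose $\g(0,l)$ below.

Suppose that $\alpha\alpha'$ is straight at a mutable vertex $u$, and that neither arrow runs along an axis. The two corners subtracted in $\rho(\alpha)$ are the heads of the edges other than $\alpha'$ that leave $u$. Those subtracted in $\rho(\alpha')$ are the tails of the edges other than $\alpha$ that enter $u$. Hence $\rho(\alpha)-\rho(\alpha')=\g(u)$. Summing along a tri-broken path $p_v$ gives
\begin{equation}\label{eq:telescope}
\tau_{v,m}(\g)=\rho(\alpha_m)\ge0\qquad(1\le m\le r).
\end{equation}
So $\g\in\G'$. Moreover, $\g$ determines every $\rho(\alpha)$, and therefore determines $h$ on each sheet up to an affine function. The three corner values $0$, $\lambda_1$ and $\lambda_1+|\nu|$ are fixed, so $\g$ determines $h$.

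It remains to find the weight of $\g$. Let $0<j<l$ and $k=l-j$. The coefficient of $\omega_j$ in the column weight of $x_w$ is the number of visits of $p_{(j,k)^+}$ to $w$. So its coefficient in the column weight of $\g$ is the sum of $\g$ along this whole path. By \eqref{eq:telescope}, this is the sum of $\rho$ over the two arrows at its starting point $(k,j)^+$. On the sheet $+$, that sum is
\[
2h(k,j)-h(k+1,j-1)-h(k-1,j+1)=\nu_j-\nu_{j+1}.
\]
Thus the column weight is $\nu$ modulo $\Z\omega_l$. By symmetry, the row weight is $\mu$ modulo $\Z\omega_l$. Choose the integer $\g(0,l)$ so that the column weight is exactly $\nu$. The row and column weights have the same total, and $|\mu|=|\nu|$, so the row weight is then $\mu$.

Finally, for $0<j<l$, consider the arrows $b_+$ and $c_+$ at $(j,0)$. By \eqref{eq:telescope}, the sum of $\g$ over all vertices with first coordinate $j$ is
\[
\rho(b_+)+\rho(c_+)=2h(j,0)-h(j-1,0)-h(j+1,0)=\eta_j-\eta_{j+1}.
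\]
The degree of $\x^\g$ in $A$ is therefore $\sum_{j<l}j(\eta_j-\eta_{j+1})+l\eta_l=\lambda_1$. Its degree in $B$ is $|\nu|-\lambda_1=\lambda_2$.
\end{proof}

\subsection*{Step 2}
Write $w_i=(0,i)$. By Lemma \ref{L:rank}, there is an ordered basis of $\mathbb Q^{\Diamond_l^0}$ that begins with $\hat y_{w_{l-1}},\dots,\hat y_{w_1}$ and contains all the $\hat y_u$. Order vectors lexicographically by their coordinates in this basis. The \emph{leading exponent} of a nonzero Laurent polynomial is its smallest exponent. Each $\hat y_u$ is positive and $\Gr^0(M)$ is a point, so $C_W(\g)$ has leading exponent $\g$.

\begin{lemma}\label{L:last}
The leading exponent $\g$ of a nonzero $z\in\uca$ satisfies
\[
\g(w_m)+\dots+\g(w_l)\ge0\qquad(1\le m\le l).
\]
\end{lemma}

\begin{proof}
We construct exponents $\g_m=\g,\g_{m+1},\dots,\g_l$ of $z$ such that
\[
\g_i\in\g+\sum_{m\le p<i}\Z\hat y_{w_p},\qquad \g_i(w_i)\le\g(w_m)+\dots+\g(w_i).
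\]
This suffices, since $w_l$ is frozen and so $\g_l(w_l)\ge0$.

Suppose that $\g_i$ is given, with $i<l$. Write the sum of the terms of $z$ with exponent in $\g_i+\Z\hat y_{w_i}$ as $\x^{\g_i}F(y_{w_i})$. For $n>0$ we have $\g_i-n\hat y_{w_i}<\g$, so $F$ is a nonzero polynomial. Condition (D) at $w_i$ holds separately on each coset of $\Z\hat y_{w_i}$. Hence $\deg F\ge-\g_i(w_i)$.

Put $\g_{i+1}=\g_i+(\deg F)\,\hat y_{w_i}$. Among $y_{w_m},\dots,y_{w_i}$, only the last involves $x_{w_{i+1}}$, and it does so with exponent $-1$. Therefore
\[
\g_{i+1}(w_{i+1})=\g(w_{i+1})-\deg F\le\g(w_{i+1})+\g_i(w_i),
\]
as required.
\end{proof}

\subsection*{Step 3}
Let $\g$ be a lattice point of $\G'$, and let $\e_{0,l}$ be the unit vector at $(0,l)$. Choose an integer $n\ge0$ with $\g+n\e_{0,l}\in\G_{\Diamond_l}$. By Proposition \ref{P:support}, we may define
\[
z_\g=x_{0,l}^{-n}\,C_W(\g+n\e_{0,l}).
\]
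By Propositions \ref{P:Laurent} and \ref{P:contain}, $z_\g$ satisfies (D) and lies in $R'$. It has the same weight as $\g$, and its leading exponent is $\g$. So the $z_\g$ are linearly independent. By Proposition \ref{P:count}, those of a given admissible weight form a basis of the finite-dimensional space $R'_{\mu,\nu,\lambda}$.

Now let $z\in R$ be nonzero and homogeneous. Its weight is admissible, so $z$ is a linear combination of the $z_\g$. Hence $z$ satisfies (D), and its leading exponent $\g$ lies in $\G'$. Since $z\in\LL$ by Lemma \ref{L:chart}, Lemma \ref{L:test} gives $z\in\uca$. With Proposition \ref{P:contain}, this proves $R=\uca$. The gradings agree, since both are given by the weights of the minors.

By Lemma \ref{L:last}, this leading exponent $\g$ lies in $\G_{\Diamond_l}$. Subtracting a multiple of $C_W(\g)$ from $z$ leaves either zero or an element of $R$ of the same weight with a larger leading exponent. The weight space is finite-dimensional, so this process ends. Thus the characters of the lattice points of $\G_{\Diamond_l}$ span $R$. Their leading exponents are distinct, so they form a basis.

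Finally, let $\g$ be any $\mu$-supported vector. By Proposition \ref{P:Laurent}, $C_W(\g)$ is a homogeneous element of $R$ with leading exponent $\g$. So $\g\in\G_{\Diamond_l}$. This is the converse of Proposition \ref{P:support}, and the proof is complete. \qed

\end{document}
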